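\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mmse}{\mathrm{mmse}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}

\title{Sharp Minimax Risk for Estimation and Completion of Matrices with Biclustering Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the recovery of a matrix with $k_1$ row clusters and $k_2$ column clusters from noisy and incomplete observations. We first determine the minimax risk up to absolute constants for all dimensions, cluster numbers, noise levels, entry bounds and observation rates. We then turn to the constants. For complete Gaussian data and growing cluster numbers, we find the exact asymptotic minimax risk. It is an explicit function of the number of block means and the entropy of the labels, and it is not additive in the two. We also obtain exact constants for completion and for stochastic block models. For instance, the minimax squared error for the probability matrix of a network with $n$ nodes and $k$ communities is $(1+o(1))\,n\log k$ when $1\ll k\ll\sqrt{n\log n}$.
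\end{abstract}

\section{Introduction}

Many data matrices become nearly block constant once their rows and columns are suitably permuted. This is the biclustering structure of Hartigan \cite{hartigan}. It is also the structure of the edge probabilities in a stochastic block model (SBM). Gao, Lu, Ma and Zhou \cite{glmz} studied the recovery of such a matrix from the observations
\begin{equation}\label{eq:model}
X_{ij}=\theta_{ij}+\epsilon_{ij},\qquad (i,j)\in\Omega\subset[n_1]\times[n_2].
\end{equation}
Each entry belongs to $\Omega$ independently with probability $p\in(0,1]$, and the noise is sub-Gaussian with parameter $\sigma$. The matrix $\theta$ has $k_1\le n_1$ row clusters, $k_2\le n_2$ column clusters and entries bounded by $M$. Throughout, we write
$$q=1-p,\qquad N=n_1n_2,\qquad d=k_1k_2,\qquad h=n_1\log k_1+n_2\log k_2.$$
The main theorem of \cite{glmz} bounds the squared error of a least squares estimator by
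\begin{equation}\label{eq:old}
C\,\frac{M^2\vee\sigma^2}{p}\,(d+h).
\end{equation}
The Gaussian lower bound given there matches \eqref{eq:old} up to constants when $M\lesssim\sigma$, $\log k_1\asymp\log k_2$ and $M$ is not too small. The goal of this paper is to find the correct rate without these restrictions, and then to find the correct constant.

\paragraph{Main contributions}
For all $k_1,k_2\ge2$ and all values of the other parameters, we show that the minimax risk has the order of
\begin{equation}\label{eq:rate}
M^2N\wedge\frac{\sigma^2+qM^2}{p}\,D,\qquad D=k_1k_2+n_1(k_2\wedge\log k_1)+n_2(k_1\wedge\log k_2).
\end{equation}
Our estimator uses neither $p$ nor $\sigma$. The estimator of \cite{glmz} does not attain this rate.

Our central result is the exact asymptotic minimax risk for complete Gaussian data. It equals $(1+o(1))\sigma^2F(d,h)$, where, with rounded constants,
$$F(d,h)=\begin{cases}d+2.510\,h,& h\le1.164\,d,\\ ud,\ \text{ where } u-\log(1+u)=2h/d,& h\ge1.164\,d.\end{cases}$$
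This holds for every behavior of the ratio $h/d$. We also find the exact constant for SBMs, dense or sparse and with missing edges, when either term of the rate dominates. For Gaussian completion we find it when $h$ dominates.

\paragraph{Connection to the literature}
The minimax rates for SBMs are due to \cite{glz,ktv,glmz}. Klopp, Lu, Tsybakov and Zhou \cite{kltz} identified the complexity $D$. They proved the rate $\sigma^2D$ for $p=1$ and unbounded entries, and the lower bound $\sigma^2D/p$ for unbounded entries. Their general upper bound for completion carries the factor $(M^2+\sigma^2)/p$ and a logarithm. Donier-Meroz et al.\ \cite{dm} gave upper bounds with explicit constants, and noted that the reweighted entries have variance at most $(\sigma^2+qM^2)/p$. Their bound also involves a Bernstein scale parameter and requires lower bounds on the cluster sizes. For complete Gaussian data, the best explicit upper bound we know is $\sigma^2(d+4h)$, which follows from Leung and Barron \cite{lb}. We know of no earlier exact minimax constant for these models.

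Our lower bounds are related to detection thresholds for particular priors \cite{banks} and to the all-or-nothing phenomenon \cite{nz}. For a fixed large number of clusters, Banks et al.\ \cite{banks} found the sharp threshold of a symmetric Gaussian block model, and located that of Gaussian mixture clustering within a factor $\sqrt2$. Lemma \ref{lem:quiet} reaches the first moment threshold for mixtures in the growing regime that we need. Other borrowed ideas are credited where they are used.

\paragraph{Organization}
Section \ref{sec:method} defines the estimator and Section \ref{sec:main} states the main results. Section \ref{sec:ext} gives two extensions, and Section \ref{sec:disc} discusses what remains open. The theorems are proved in Section \ref{sec:pf}, and the lemmas in the appendix.

\paragraph{Notation}
We write $\norm{\cdot}$ for the Frobenius norm and $\norm{\cdot}_A$ for its restriction to a set $A$ of entries. Entropy, mutual information and Kullback--Leibler divergence are denoted by $H$, $I$ and $\KL$, and logarithms are natural. We set $\mmse(\theta\mid G)=\E\norm{\theta-\E[\theta\mid G]}^2$. A \emph{cell} is the product of a row cluster and a column cluster. Constants in $\lesssim$ and $\asymp$ are absolute unless they depend on quantities declared fixed.

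\section{Least squares estimation with thinning}\label{sec:method}

The noise variables are independent of each other and of $\Omega$, and satisfy $\E e^{\lambda\epsilon_{ij}}\le e^{\lambda^2\sigma^2/2}$ for all real $\lambda$. The parameter space is
$$\Theta_{k_1k_2}(M)=\big\{\theta:\theta_{ij}=Q_{z_1(i)z_2(j)},\ z_1\in[k_1]^{n_1},\ z_2\in[k_2]^{n_2},\ Q\in[-M,M]^{k_1\times k_2}\big\}.$$
Its symmetric version $\Theta^s_k(M)$, with $k\le n$, consists of the $n\times n$ matrices with zero diagonal and $\theta_{ij}=Q_{z(i)z(j)}$ for $i\ne j$, where $Q=Q^T\in[-M,M]^{k\times k}$. In that case the model \eqref{eq:model} is imposed on the entries $i<j$, and we put $N=n^2$, $h=n\log k$ and $D=k^2+n\log k$.

Let $\Theta$ be either space. For $\Gamma\subset\Omega$, let $\hat\theta^\Gamma$ be a minimizer of $\norm{X-\vartheta}^2_\Gamma$ over $\vartheta\in\Theta$. Form $\Omega'$ by keeping each element of $\Omega$ independently with probability $1/2$. Our estimator is
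\begin{equation}\label{eq:est}
\hat\theta_{ij}=\begin{cases}\hat\theta^{\Omega}_{ij},&(i,j)\in\Omega,\\ \hat\theta^{\Omega'}_{ij},&(i,j)\notin\Omega.\end{cases}
\end{equation}
The second fit cannot tell missing entries from discarded ones, so only a fraction $O(q)$ of its error falls on the missing entries. The idea is akin to the leave-one-out argument of \cite{hlw}.

\section{Main results}\label{sec:main}

We begin with an upper bound for all sub-Gaussian noise distributions.

\begin{thm}\label{thm:upper}
There is an absolute constant $C$ such that, for all $\theta\in\Theta$ and $t>0$, the estimator \eqref{eq:est} satisfies
$$\norm{\hat\theta-\theta}^2\le C\Big(\frac{\sigma^2+qM^2}{p}\,D+\frac{\sigma^2+M^2}{p}\,t\Big)$$
with probability at least $1-5e^{-t}$. Moreover, $\E\norm{\hat\theta-\theta}^2\le C(\sigma^2+qM^2)D/p$.
\end{thm}

Taking $t\asymp d+h$ recovers \eqref{eq:old} at the confidence level of \cite{glmz}. A new estimator is needed for the improvement. The estimator of \cite{glmz} is the projection of $(X_{ij}\mathbf 1_{\{(i,j)\in\Omega\}}/p)$ onto $\Theta$. Let $n_1=n_2=n$, $k_1=k_2=2$, $\sigma=0$, $\theta\equiv M$ and $q=n^{-2}$. With probability tending to $1/e$ exactly one entry is missing, and the projection is zero there. Its risk is therefore of order at least $M^2$, while ours is $O(M^2/n)$.

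In each model below, $R(\Theta)=\inf_{\hat\theta}\sup_{\theta\in\Theta}\E\norm{\hat\theta-\theta}^2$ denotes the minimax risk.

\paragraph{The Gaussian case}
Let $\epsilon_{ij}\sim N(0,\sigma^2)$. Then Theorem \ref{thm:upper} is optimal whenever it improves on the zero estimator.

\begin{thm}\label{thm:rate}
For $\Theta=\Theta_{k_1k_2}(M)$ with $k_1,k_2\ge2$, and for $\Theta=\Theta^s_k(M)$ with $k\ge3$,
$$R(\Theta)\asymp M^2N\wedge\frac{\sigma^2+qM^2}{p}\,D,$$
uniformly over all dimensions and all $M>0$, $\sigma\ge0$ and $p\in(0,1]$.
\end{thm}

For the exact constant we consider sequences of problems such that
\begin{equation}\label{eq:growth}
k_1,k_2\to\infty,\qquad\log k_1=o(k_2),\qquad\log k_2=o(k_1).
\end{equation}
Under this condition both minima in $D$ are attained by the logarithms, so $D=d+h$. Let $\psi(u)=u-\log(1+u)$ for $u\ge0$, and let $u_*=3.92\ldots$ be the positive root of $(1+u)\log(1+u)=2u$. Define
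$$F(d,h)=\begin{cases}d+2(1+1/u_*)h,&2h\le\psi(u_*)d,\\ d\,\psi^{-1}(2h/d),&2h\ge\psi(u_*)d.\end{cases}$$

\begin{thm}\label{thm:exact}
Let $p=1$. Assume \eqref{eq:growth} and $\sigma^2(d+h)=o(M^2N)$. Then
$$R(\Theta_{k_1k_2}(M))=(1+o(1))\,\sigma^2F(d,h).$$
\end{thm}

The condition on $M$ only says that the zero estimator is not competitive in \eqref{eq:rate}. For square problems, the risk is asymptotic to $4\sigma^2n\log k$ if $1\ll k\ll\sqrt{n\log n}$, and to $\sigma^2k^2$ if $k\gg\sqrt{n\log n}$. In between, it exceeds the natural guess $\sigma^2(d+2h)$ by a constant factor. The reason is that a cluster with an unknown center is harder to locate than one with a known center.

\paragraph{The symmetric Bernoulli case}
Let $X_{ij}\sim\mathrm{Bernoulli}(\theta_{ij})$ independently for $i<j$. For $\rho\in(0,1]$, let $\Theta_k^+(\rho)$ be the set of matrices in $\Theta^s_k(\rho)$ with nonnegative entries. Put $\nu=\max_{0\le x\le\rho}x(1-x)$.

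\begin{thm}\label{thm:sbm}
For all $n,k,\rho,p$,
$$R(\Theta^+_k(\rho))\le\frac{\nu}{p}\Big(2\sqrt{n\log k}+\sqrt{k(k+1)}\Big)^2.$$
Suppose that $k\to\infty$, that $k^2+n\log k=o(p\rho n^2)$, and that $k^2/(n\log k)$ tends to $0$ or to $\infty$. Then
$$R(\Theta^+_k(\rho))=(1+o(1))\,\frac{\nu}{p}\,(k^2+4n\log k).$$
\end{thm}

In the setting $\rho=p=1$ of \cite{glz}, the risk is thus asymptotic to $n\log k$ for $1\ll k\ll\sqrt{n\log n}$, and to $k^2/4$ for $\sqrt{n\log n}\ll k\ll n$.

\section{Extensions}\label{sec:ext}

\subsection{The exact constant for Gaussian completion}

Let $x\sim\pi$, and let $X$ be a noisy entry with mean $x$. Define
$$I(\pi)=I(x;X),\qquad e(\pi)=q\Var(x)+p\,\mmse(x\mid X).$$
Thus $e(\pi)$ is the Bayes risk for one entry that may be missing. In the Gaussian model, let
$$\kappa=\sup_\pi\frac{e(\pi)}{p\,I(\pi)},$$
where $\pi$ ranges over the nondegenerate, finitely supported laws on $[-M,M]$.

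\begin{thm}\label{thm:compl}
In the Gaussian model with $\sigma>0$,
$$R(\Theta_{k_1k_2}(M))\le\kappa\Big(\sqrt h+\sqrt{(M^2+\sigma^2)d/(2\sigma^2)}\Big)^2,\qquad 2\sigma^2\vee\frac{qM^2}{\log2}\le p\kappa\le2(\sigma^2+qM^2).$$
If $M$ and $\sigma$ are fixed, \eqref{eq:growth} holds, $d=o(h)$ and $h=o(pN)$, then $R(\Theta_{k_1k_2}(M))=(1+o(1))\kappa h$.
\end{thm}

\subsection{A single row or column cluster}

The cases left out of \eqref{eq:rate} are elementary. Let $k_2=1$, and put $L=n_1$ if $k_1\ge2$ and $L=1$ if $k_1=1$. In the Gaussian model,
$$R(\Theta_{k_11}(M))\asymp M^2N\wedge\big(\sigma^2L/p+M^2Nq^{N/L}\big).$$
The upper bound is attained by the zero estimator or by clipped averages of the observed entries, taken by rows if $k_1\ge2$ and over the whole matrix if $k_1=1$. The lower bound is \eqref{eq:cube} below with $s=N/L$.

\section{Discussion}\label{sec:disc}

\textit{Least favorable priors.} When $h\asymp d$, the prior used for Theorem \ref{thm:exact} has two kinds of cells. Cells with known labels have diffuse means and cost $\sigma^2$ each. Cells with hidden labels are nearly indistinguishable from noise and cost $u\sigma^2$ each, where $u\ge u_*$. The two branches of $F$ correspond to whether or not the hidden cells fill the matrix.

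\textit{Estimators.} The sharp upper bounds are proved by bounding all Bayes risks. Unlike Theorem \ref{thm:upper}, they do not provide an explicit estimator. We make no computational claims; see \cite{luogao} for evidence that polynomial time methods cannot attain even the rate.

\textit{Open problems.} We have settled the regime $h\asymp d$ only for complete rectangular Gaussian data. We expect the same function $F$ to govern SBMs in this regime, but have not proved it. We have also not determined the constants when \eqref{eq:growth} fails, the constant for Gaussian completion when $d\gtrsim h$, or the rate for $\Theta_2^s(M)$ when $qM^2\gg\sigma^2$.

\section{Proofs}\label{sec:pf}

\subsection{Proof of Theorem \ref{thm:upper}}

In the symmetric case we work with the entries $i<j$. We need one lemma.

\begin{lemma}\label{lem:ls}
Let $\Gamma$ contain each entry independently with probability $r$, independently of the noise. Then $\norm{\hat\theta^\Gamma-\theta}_\Gamma^2\le C\sigma^2(D+t)$ with probability at least $1-e^{-t}$. Also, $\norm{\hat\theta^\Gamma-\theta}^2\le C(\sigma^2+M^2)(D+t)/r$ with probability at least $1-3e^{-t}$.
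\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
The first bound with $\Gamma=\Omega$ controls the error on $\Omega$. The second with $\Gamma=\Omega'$ and $r=p/2$ controls $W=\norm{\hat\theta^{\Omega'}-\theta}^2$. Condition on $\Omega'$ and the noise. Each entry outside $\Omega'$ then lies outside $\Omega$ independently with probability $q/(1-p/2)\le2q$. Hence $W'=\norm{\hat\theta^{\Omega'}-\theta}^2_{\Omega^c}$ has conditional mean at most $2qW$. Its summands are at most $4M^2$, so the conditional mean of $e^{W'/(4M^2)}$ is at most $e^{2(e-1)qW/(4M^2)}$. It follows that $W'\le4qW+4M^2t$ with probability at least $1-e^{-t}$. This proves the first claim. For the second, use $\E W'\le2q\E W$ and integrate the tails in Lemma \ref{lem:ls}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rate}}

Theorem \ref{thm:upper} and the zero estimator give the upper bound. Say that $\Theta$ contains an $(L,s)$-cube if there are $L$ disjoint sets of $s$ entries with the following property: for every $a\le M$, every matrix equal to $a$ or $-a$ on each set, and to zero elsewhere, lies in $\Theta$. In that case
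\begin{equation}\label{eq:cube}
R(\Theta)\gtrsim Ls\max\Big\{M^2q^s,\ M^2\wedge\frac{\sigma^2}{ps}\Big\}.
\end{equation}
Indeed, under independent uniform signs each entry has Bayes risk at least $a^2(1-\mathrm{TV})$, where TV is the total variation distance between the two laws of the data in its set. For $a=M$ we have $1-\mathrm{TV}\ge q^s$. For $a^2=M^2\wedge\sigma^2/(4ps)$, Pinsker's inequality gives $\mathrm{TV}\le1/2$.

Let $T$ be any of the three terms of $D$. We claim that for each $x\in[1,N/T]$ there is a cube with $L\asymp T$ and $x\lesssim s\le x$.

For $T=k_1k_2$, write $x=x_1x_2$ with $1\le x_i\le n_i/k_i$. Use $k_1-1$ row clusters of size $\lfloor x_1\rfloor$ and $k_2-1$ column clusters of size $\lfloor x_2\rfloor$. The last clusters hold the zeros. For $T=n_1(k_2\wedge\log k_1)$, put $r=(k_2-1)\wedge\lfloor\log_2k_1\rfloor$ and use $r$ column clusters of size $s=\lfloor x\wedge n_2/r\rfloor$. Every row may have its own signs on these clusters, because $2^r\le k_1$. Thus $L=n_1r$. The third term is treated in the same way.

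Taking $x=N/T$ in \eqref{eq:cube} gives $R\gtrsim M^2N\wedge\sigma^2T/p$. If $p\ge1/2$, taking $x=1$ gives $R\gtrsim qM^2T/p$. If $p<1/2$, taking $x=p^{-1}\wedge N/T$ gives $q^s\ge1/4$, and so $R\gtrsim M^2(N\wedge T/p)$. These bounds prove the rectangular case.

For the symmetric case with $k\ge4$, embed an $\lfloor n/2\rfloor\times\lceil n/2\rceil$ problem with $k_1=k_2=\lfloor k/2\rfloor$ as an off-diagonal block. For $k=3$, let $s\le n/2$ nodes form one cluster, and join each remaining node to this cluster with its own sign. This is an $(n-s,s)$-cube, and the preceding paragraph applies with $T=n$. \qed

\subsection{Proof of the upper bound in Theorem \ref{thm:exact}}

Let $\sigma=1$. Since $\Theta$ is compact, the minimax theorem \cite{wald} says that $R(\Theta)$ is the supremum of the Bayes risks of finitely supported priors. We fix such a prior on $\zeta=(z,Q)$, where $z=(z_1,z_2)$. The bounds below are uniform over priors and do not involve $M$.

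Let $B_t$ be a standard Brownian motion in $\mathbb R^{n_1\times n_2}$ and put $Y_t=\theta+B_t/t$. Then $Y_t$ has noise variance $1/t$ and is sufficient for $(Y_s)_{s\le t}$. We use the following known results.

\begin{enumerate}
\item[(a)] \cite{gsv} If $(\theta,G)$ is independent of $B$, then $2I(\theta;Y_t\mid G)=\int_0^t\mmse(\theta\mid Y_s,G)\,ds$. The integrand is nonincreasing.
\item[(b)] \cite{stam} If $x$ is scalar and $\xi\sim N(0,1)$ is independent of $(x,G)$, then $1-\mmse(x\mid x+\xi,G)\ge e^{-2I(x;x+\xi\mid G)}$. This is Stam's inequality for $x+\xi$, whose Fisher information is $1-\mmse$, followed by Jensen's inequality over $G$.
\item[(c)] \cite{lb} For each finite family $\mathcal V$ of linear subspaces, there is an estimator based on $Y_t$ whose risk at every $\theta$ is at most $\min_{V\in\mathcal V}\{\mathrm{dist}^2(\theta,V)+t^{-1}\dim V\}+4t^{-1}\log|\mathcal V|$.
\item[(d)] \cite{borell} For independent standard Gaussian vectors $\xi,\xi'$, a function $f\ge0$ and $\alpha\in(0,1)$, we have $\E_\xi\log\E_{\xi'}f(\sqrt{1-\alpha}\,\xi+\sqrt\alpha\,\xi')\ge\alpha^{-1}\log\E f(\xi)^\alpha$.
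\end{enumerate}

The first lemma says that side information with little information content cannot help much.

\begin{lemma}\label{lem:stab}
Let $s<t$ and let $G$ have any joint law with $(\theta,Y_s)$. Then
$$\mmse(\theta\mid Y_t)\le\mmse(\theta\mid G)+2I(\theta;G\mid Y_s)/(t-s).$$
\end{lemma}

We will reveal those labels that the data nearly determine. A \emph{hint} $w$ consists of random sets $S_1\subset[n_1]$ and $S_2\subset[n_2]$, the true labels on these sets, and the sizes of all true clusters. It is \emph{clean} if $(\zeta,w)$ is independent of $B$. Given a clean hint and a time $t$, a \emph{replica} $\zeta'$ is a conditionally independent copy of $\zeta$ given $(w,Y_t)$. For row labels $a,a'$ and $\eta\in(0,1)$, put
$$v_a=|z_1^{-1}(a)|,\qquad v_{aa'}=|\{i\notin S_1:z_1(i)=a,\ z_1'(i)=a'\}|,$$
$$\cB_1=\{a':v_{aa'}>\eta^2v_a\text{ for some }a\}.$$
Define $\cB_2$ for the columns in the same way. These sets are small when the replica has little overlap with the truth outside the hint.

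\begin{lemma}\label{lem:hint}
Fix $\delta,\eta\in(0,1)$. There are $t\in[1,1+\delta]$ and a clean hint $w$ such that $H(w\mid Y_t)=o(d+h)$ and $\E|\cB_i|\le\eta k_i$ for $i=1,2$.
\end{lemma}

Let $A=S_1\times S_2$. The next lemma is the key step. Outside $A$, the data $Y_t$ do no better than a much noisier observation supplemented by all the labels.

\begin{lemma}\label{lem:rest}
For $(t,w)$ as in Lemma \ref{lem:hint} and each fixed integer $L\ge1$,
$$\E\norm{\theta-\E[\theta\mid z,w,Y_\delta]}^2_{A^c}\le\Big(1+\frac2L\Big)\E\norm{\theta-\E[\theta\mid w,Y_t]}^2_{A^c}+\frac{8L\sqrt\eta}{\delta}\,d+o(d).$$
\end{lemma}

\begin{proof}[Proof of the upper bound]
Fix $\lambda>1$ and a small $\delta$. Let $L=\lceil2/\delta\rceil$ and $\sqrt\eta=\delta^2/(8L)$, and take $(t,w)$ from Lemma \ref{lem:hint}. Put $m=\mmse(\theta\mid w,Y_t)$. By Lemma \ref{lem:stab},
\begin{equation}\label{eq:red}
\mmse(\theta\mid Y_{1+2\delta})\le m+o(d+h).
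\end{equation}
Write $m=m_A+m_{A^c}$ according to the location of the entries. Let $\tau=t-\delta\in[1-\delta,1]$ and $Z=\theta+(B_t-B_\delta)/\tau$. The pair $(Y_\delta,Z)$ is equivalent to $Y_t$ for inference on $\zeta$.

Condition for now on the value of $w$. For each cell $c\in[k_1]\times[k_2]$, the hint determines the numbers $a_c$ and $b_c$ of its entries in $A$ and in $A^c$. Put
$$u_c=\mmse(Q_c\mid z,Y_\delta),\qquad\omega_c=(1+\tau a_cu_c)^{-1},\qquad\beta_c=\tau b_cu_c.$$

\emph{Entries in $A$.} Their labels are known. For $a_c>0$, a normalized sum of $Z$ over the part of $c$ in $A$ gives $Z_c=x_c+N(0,1)$, where $x_c=\sqrt{\tau a_c}\,Q_c$. Order these cells, and let $G_c=(Y_\delta,(Z_{c'})_{c'<c})$ and $i_c=I(z;Z_c\mid G_c)$. The Gaussian maximum entropy bound gives
$$I(x_c;Z_c\mid G_c)\le i_c+I(x_c;Z_c\mid z,G_c)\le i_c+\tfrac12\log(1/\omega_c).$$
By (b), $\mmse(x_c\mid Z_c,G_c)\le1-\omega_ce^{-2i_c}\le1-\omega_c+2i_c$. Summing over cells,
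\begin{equation}\label{eq:A}
\tau m_A\le2I(z;Z_A\mid Y_\delta)+\sum_c(1-\omega_c).
\end{equation}

\emph{Entries outside $A$.} The best linear correction of $\E[Q_c\mid z,Y_\delta]$ by $Z_c$ shows that $\mmse(Q_c\mid z,Y_\delta,Z_A)\le\omega_cu_c$. Given $z$, the cell sums are sufficient for $Z_{A^c}$. Hence (a) and the maximum entropy bound give
\begin{equation}\label{eq:Ac}
\tau m_{A^c}\le2I(\theta;Z_{A^c}\mid Y_\delta,Z_A)\le2I(z;Z_{A^c}\mid Y_\delta,Z_A)+\sum_c\log(1+\omega_c\beta_c).
\end{equation}

\emph{Combining the bounds.} Now average over $w$. Lemma \ref{lem:rest} reads
\begin{equation}\label{eq:rest}
\E\sum_c\beta_c\le\tau m_{A^c}+\delta m+\delta d+o(d).
\end{equation}
Add \eqref{eq:A}, $\lambda$ times \eqref{eq:Ac} and $\lambda-1$ times \eqref{eq:rest}. The two informations about $z$ sum to at most $H(z)\le h$. Therefore
\begin{equation}\label{eq:comb}
\tau m\le2\lambda h+c(\lambda)d+(\lambda-1)\delta(m+d)+o(d),
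\end{equation}
where $c(\lambda)$ is the supremum of $1-\omega+\lambda\log(1+\omega\beta)-(\lambda-1)\beta$ over $\omega\in(0,1]$ and $\beta\ge0$.

If $\omega\le1-1/\lambda$, the best $\beta$ is zero and the value is at most $1$. Otherwise the maximum over $\beta$ equals
$$1-\omega+\lambda\log\frac{\lambda\omega}{\lambda-1}-\lambda+\frac{\lambda-1}{\omega}.$$
Its derivative in $\omega$ is $(1-\omega)(\omega-\lambda+1)/\omega^2$, so it is largest at an endpoint of $[1-1/\lambda,1]$. Writing $\lambda=1+1/u$, we obtain
$$c(\lambda)=\max\{1,\ (1+1/u)\log(1+u)-1\}.$$

Apply \eqref{eq:red} and \eqref{eq:comb} to the prior rescaled by $(1+2\delta)^{-1/2}$, and then let $\delta\to0$. This gives $R(\Theta)\le(1+o(1))(2\lambda h+c(\lambda)d)$ for each fixed $\lambda>1$. Passing to a subsequence, assume $h/d\to\ell\in[0,\infty]$. If $\ell=\infty$, let $\lambda\downarrow1$ and note that $F(d,h)\sim2h$. If $\ell<\infty$, take
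\begin{equation}\label{eq:u}
u=u_*\vee\psi^{-1}(2\ell).
\end{equation}
Using $\psi(u_*)=u_*(u_*-1)/(u_*+1)$, one checks in both cases of \eqref{eq:u} that
\begin{equation}\label{eq:F}
2\lambda\ell+c(\lambda)=F(1,\ell)=1+(u-1)\,2\ell/\psi(u).
\end{equation}
This proves the upper bound.
\end{proof}

\subsection{Proof of the lower bound in Theorem \ref{thm:exact}}

We use two lemmas. The first is a random coding bound in the spirit of Wyner's soft covering lemma \cite{wyner}. It applies to the Gaussian and the Bernoulli model, for any $p$.

\begin{lemma}\label{lem:code}
Assume \eqref{eq:growth}, or $k\to\infty$ in the symmetric case. Let $\pi$ be a sequence of laws on admissible entry values. Suppose their atoms have masses at least a fixed $\alpha>0$, and their supports have squared diameter $O(e(\pi))$. Let $\iota\ge pI(\pi)$ satisfy $\iota=O(1)$ and $h=o(\iota N)$. Then $R(\Theta)\ge(1-o(1))\,h\,e(\pi)/\iota$. In the symmetric case the bound holds with an additional factor $2$.
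\end{lemma}

The second lemma shows that a Gaussian mixture can hide energy $u$ in each coordinate of each center.

\begin{lemma}\label{lem:quiet}
Fix $u>0$. Let $K,g\to\infty$, and let $m\psi(u)/(2g\log K)$ converge to a limit in $(0,1)$. Let $\mu_1,\dots,\mu_K$ be i.i.d.\ $N(0,(u/g)I_m)$, and let $\pi_1,\dots,\pi_g$ be independent uniform permutations of $[K]$. Let $Y_{ij}=\mu_{\pi_i(j)}+\xi_{ij}$ for $i\in[g]$ and $j\in[K]$, with independent $\xi_{ij}\sim N(0,I_m)$. Then the KL divergence of the law of $Y$ from the standard Gaussian law is $o(Km)$.
\end{lemma}

\begin{proof}[Proof of the lower bound]
Let $\sigma=1$ and fix a small $\delta$. We argue along subsequences.

\emph{Case 1: $h/d\to\infty$.} Let $\pi$ be uniform on $\{\pm a\}$ with $a=M\wedge\delta$, and let $\iota=a^2/2\ge I(\pi)$. Pinsker's inequality gives $e(\pi)\ge a^2-2a^2I(\pi)\ge a^2(1-\delta^2)$. We have $h=o(M^2N)$ by assumption and $h=o(N)$ by \eqref{eq:growth}. So Lemma \ref{lem:code} gives $R(\Theta)\ge(2-2\delta^2-o(1))h$, as required.

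\emph{Case 2: $n_i\log k_i/d\to\ell_i<\infty$ for $i=1,2$.} Let $\ell=\ell_1+\ell_2$, take $u$ from \eqref{eq:u}, and put
$$x_i=(1-3\delta)\,2\ell_i/\psi(u),\qquad\alpha_1=x_1,\qquad\alpha_2=x_2/(1-x_1).$$
Then $x_1+x_2<1$. On side $i$ we use three kinds of clusters.
\begin{itemize}
\item There are $K_i=\lfloor\alpha_ik_i\rfloor$ \emph{hidden} clusters, of size $g_i=\lfloor(1-\delta)n_i/K_i\rfloor$ if $K_i>0$. Their members are split into $g_i$ groups of size $K_i$, and each group is labeled by an independent uniform permutation.
\item There are $k_i-K_i-1$ \emph{fixed} clusters, with deterministic members and size $\lceil\delta n_i/(2k_i)\rceil$.
\item One last cluster takes the remaining indices and carries zeros.
\end{itemize}
If $\ell_i>0$, then \eqref{eq:growth} gives $n_i/k_i\to\infty$, so the clusters fit and $g_i\to\infty$. If $\ell_i=0$, there are no hidden clusters, and the fixed ones have size at most $n_i/k_i$. The means of the nonzero cells are independent centered Gaussians. A cell $c$ with $|c|$ entries has variance $1/(\delta|c|)$ if both its clusters are fixed, and $u/|c|$ otherwise.

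Region I consists of the nonzero cells in hidden rows. Region II consists of the cells in fixed rows and hidden columns. Given $z_2$, normalized sums over column clusters reduce the data $Y_1$ in region I to the model of Lemma \ref{lem:quiet}, together with independent pure noise. The parameters are $(K,g,m)=(K_1,g_1,k_2-1)$. Region II reduces in the same way, with parameters $(K_2,g_2,k_1-K_1-1)$. For each nonempty region,
$$\frac{m\psi(u)}{2g\log K}\to\frac{1-3\delta}{1-\delta}<1.$$
The two regions are independent given $z_2$. By the chain rule and the convexity of KL, the joint law of their data has divergence $\Delta=o(d)$ from pure noise.

Let $\theta^\circ$ and $Y_t^\circ$ be the restrictions to these two regions. Then $2I(\theta^\circ;Y^\circ_1)=\E\norm{\theta^\circ}^2-2\Delta$. By (a), for fixed $t<1$,
$$\mmse(\theta^\circ\mid Y_t^\circ)\ge\E\norm{\theta^\circ}^2-\frac{2\Delta}{1-t}=(x_1+x_2)ud-o(d).$$
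The other $(1-x_1-x_2+o(1))d$ nonzero cells are independent of these regions, and each contributes $1/(t+\delta)$. Hence
\begin{equation}\label{eq:low}
\mmse(\theta\mid Y_t)\ge\Big((x_1+x_2)u+\frac{1-x_1-x_2}{t+\delta}-o(1)\Big)d.
\end{equation}

It remains to impose the bound $M$. Let $\bar\theta$ be $\theta$ clipped to $[-M,M]$. Every nonzero cell has size at least a fixed multiple of $N/d$, and $M^2N/d\to\infty$. Thus $\E\norm{\bar\theta-\theta}^2=o(d)$. Fix $0<r<s<t$ and let $G=Y_s+\bar\theta-\theta+\xi$, where $\xi$ is independent Gaussian noise of variance $1/r-1/s$. Then $I(\theta;G\mid Y_s)=o(d)$ by (a). Also, $\sqrt r\,G$ is an observation of $\sqrt r\,\bar\theta\in\Theta$ with unit noise, so $\mmse(\bar\theta\mid G)\le R(\Theta)/r$. Lemma \ref{lem:stab} gives
$$\sqrt{\mmse(\theta\mid Y_t)}\le\sqrt{R(\Theta)/r}+o(\sqrt d).$$
Combine this with \eqref{eq:low}, and let $r\to1$ and $\delta\to0$. By \eqref{eq:F}, $\liminf R(\Theta)/d\ge F(1,\ell)$.
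\end{proof}

\subsection{Proofs of Theorems \ref{thm:sbm} and \ref{thm:compl}}

For the upper bounds we reveal the entries in random order, as in the area theorem of coding theory \cite{mmu}. Bounding a prediction risk by an information is also the method of \cite{yb}.

Fix a finitely supported prior. Index the independent entries by a single letter $i$, and give them i.i.d.\ uniform times in $[0,1]$. Let $\cF^i_t$ be the data from the entries other than $i$ with times below $t$. It amounts to a sample of those entries with rate $tp$. The chain rule, taken in the order of the times, gives
\begin{equation}\label{eq:area}
p\sum_i\int_0^1I(z;X_i\mid\cF_t^i)\,dt\le H(z)\le h.
\end{equation}
Suppose that $\E_\theta(X_i-x_0)^2\le\bar\nu$ for all $i$ and $\theta$. Given $z$, estimate an entry in a cell of size $s$ by $x_0+(stp)^{-1}\sum_j(X_j-x_0)$, where $j$ runs over the sampled entries of that cell. The variance is at most $(s-1)\bar\nu/(s^2tp)$ and the squared bias is at most $\bar\nu/s^2$. If there are at most $\bar d$ cells, it follows that
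\begin{equation}\label{eq:oracle}
\sum_i\mmse(\theta_i\mid z,\cF^i_t)\le\bar d\,\bar\nu/(tp).
\end{equation}
We shall also use that, for $a,b\ge0$,
\begin{equation}\label{eq:opt}
\inf_{0<t_0<1}\frac{a+b\log(1/t_0)}{1-t_0}\le\inf_{0<t_0<1}\Big(\frac a{1-t_0}+\frac b{t_0}\Big)=(\sqrt a+\sqrt b)^2.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:sbm}]
Take $x_0=\rho\wedge\frac12$, $\bar\nu=\nu$ and $\bar d=k(k+1)/2$. For Bernoulli laws with means $x,y\in[0,\rho]$,
\begin{equation}\label{eq:kl}
\KL(x\|y)=\int_y^x\frac{x-s}{s(1-s)}\,ds\ge\frac{(x-y)^2}{2\nu}.
\end{equation}
Therefore $\mmse(\theta_i\mid\cF_t^i)\le2\nu I(z;X_i\mid\cF^i_t)+\mmse(\theta_i\mid z,\cF^i_t)$. The left side bounds the Bayes risk of entry $i$. Sum over $i$, integrate over $[t_0,1]$, and use \eqref{eq:area}, \eqref{eq:oracle} and \eqref{eq:opt}. This gives $R/2\le(\nu/p)(\sqrt{2h}+\sqrt{\bar d})^2$, which is the upper bound.

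For the lower bound, note that $x(1-x)\ge(1-\delta)\nu$ on $J=[(1-\delta)x_0,x_0]$. Let $\pi$ be uniform on the endpoints of $J$, with variance $V=\delta^2x_0^2/4$. The integral in \eqref{eq:kl} shows that we may take $\iota=pV/(2(1-\delta)\nu)$, which has the order of $p\rho$. Pinsker's inequality gives $e(\pi)\ge V(1-2I(\pi))\ge V(1-O(\delta^2))$. Lemma \ref{lem:code} now yields $R\ge(4-O(\delta)-o(1))\nu h/p$.

Next fix $k$ clusters of size $\lfloor n/k\rfloor$ or larger. Give the $\binom k2$ cells between distinct clusters independent means with the cosine-squared density on $J$. By the van Trees inequality \cite{gl}, a cell with $s$ entries contributes at least
$$\frac{s}{sp/((1-\delta)\nu)+4\pi^2/(\delta x_0)^2}.$$
Since $sp\rho\to\infty$, we get $R\ge(1-\delta-o(1))\nu k^2/p$. Let $\delta\to0$. The larger of the two lower bounds matches the upper bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:compl}]
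Apply the definition of $\kappa$ to the conditional law of $\theta_i$ given $\cF^i_t$. The Bayes risk of entry $i$ is then at most
$$\kappa p\,I(\theta_i;X_i\mid\cF^i_t)\le\kappa p\Big(I(z;X_i\mid\cF^i_t)+\frac{\mmse(\theta_i\mid z,\cF^i_t)}{2\sigma^2}\Big).$$
The upper bound follows as before, with $x_0=0$, $\bar\nu=M^2+\sigma^2$ and $\bar d=d$.

We have $e(\pi)=\mmse(x\mid X)+q\Var(\E[x\mid X])$. The first term is at most $2\sigma^2I(\pi)$ by (a), and the second is at most $2qM^2I(\pi)$ by Pinsker's inequality. Uniform laws on $\{\pm a\}$, with $a\to0$ and with $a=M$, give the lower bounds on $p\kappa$.

These estimates also show that $p\kappa$ is a Lipschitz function of $p\in[0,1]$ for fixed $M$ and $\sigma$. Pass to a subsequence on which $p$ converges, and fix a law $\pi$ that nearly attains the supremum at the limit. Lemma \ref{lem:code} with $\iota=pI(\pi)$ completes the proof.
\end{proof}

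\appendix
\section{Proofs of auxiliary results}

\begin{proof}[Proof of Lemma \ref{lem:ls}]
There is a family of at most $e^D$ partitions of the entries, each with at most $D$ cells, such that every matrix in $\Theta$ is constant on the cells of one of them. If $k_2\le\log k_1$, make every row its own cluster, and note that then $\log k_2\le k_1$. If $k_1\le\log k_2$, do the same for the columns. Otherwise, and in the symmetric case, use the partitions given by the labels.

Restricted to $\Gamma$, the difference $\hat\theta^\Gamma-\theta$ lies in one of at most $e^D$ subspaces of dimension at most $D+1$. Hence $\norm{\hat\theta^\Gamma-\theta}_\Gamma\le2\max_\Pi\norm{\Pi\epsilon}$, where $\Pi$ ranges over the corresponding projections. With $\xi$ standard Gaussian,
$$\E e^{\norm{\Pi\epsilon}^2/(4\sigma^2)}=\E e^{\langle\Pi\xi,\epsilon\rangle/(\sqrt2\sigma)}\le\E e^{\norm{\Pi\xi}^2/4}\le2^{(D+1)/2}.$$
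A union bound gives the first claim.

For a cell $c$, let $\bar\theta_c$ be the average of $\theta$ over $c$ and let $\Delta_c=M/\sqrt{1+r|c|}$. Let $\mathcal N$ be the set of matrices that, for some partition in the family, take on each cell a constant value $\bar\theta_c+j_c\Delta_c\in[-M,M]$ with $j_c\in\mathbb Z$. For $f\in[0,1]$ we have $1-r+re^{-f}\le e^{-5rf/8}$. So for $\vartheta\in\mathcal N$,
$$\E\exp\Big(\frac{\frac r2\norm{\vartheta-\theta}^2-\norm{\vartheta-\theta}^2_\Gamma}{4M^2}\Big)\le\exp\Big(-\frac{r\norm{\vartheta-\theta}^2}{32M^2}\Big)\le\prod_c\exp\Big(-\frac{r|c|\,j_c^2}{32(1+r|c|)}\Big).$$
Each factor sums to at most $16$ over $j_c$. Indeed, there are at most three terms if $r|c|<1$, and otherwise the sum is at most $\sum_je^{-j^2/64}$. Hence, with probability at least $1-e^{-t}$,
\begin{equation}\label{eq:iso}
r\norm{\vartheta-\theta}^2\le2\norm{\vartheta-\theta}_\Gamma^2+8M^2(4D+t)\quad\text{for all }\vartheta\in\mathcal N.
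\end{equation}
Also, $\E\exp(\sum_c|c\cap\Gamma|\Delta_c^2/M^2)\le e^{2D}$ for each partition. So with probability at least $1-e^{-t}$, all partitions satisfy $\sum_c|c\cap\Gamma|\Delta_c^2\le M^2(3D+t)$. Round each value of $\hat\theta^\Gamma$ toward $\bar\theta_c$ to obtain $\vartheta\in\mathcal N$. Then $\norm{\hat\theta^\Gamma-\vartheta}^2\le M^2D/r$ and $\norm{\hat\theta^\Gamma-\vartheta}_\Gamma^2\le M^2(3D+t)$. The second claim follows from the first, \eqref{eq:iso} and the triangle inequality.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:stab}]
We may take $B_t-B_s$ independent of $(\theta,Y_s,G)$. Let $Z=\theta+(B_t-B_s)/(t-s)$. By (a),
$$(t-s)\,\mmse(\theta\mid Y_t)\le2I(\theta;Z\mid Y_s)\le2I(\theta;G\mid Y_s)+2I(\theta;Z\mid Y_s,G).$$
By (a) again, the last term is at most $(t-s)\,\mmse(\theta\mid G)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:hint}]
We first show how to make a hint clean. This step adapts the use of reverse hypercontractivity by Liu and \"Ozg\"ur \cite{lo}. Let $w^+$ be a hint that may depend on $Y_s$. Let $\tilde w$ be a clean hint with the same conditional law given $\zeta$. We claim that for $t>s$,
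\begin{equation}\label{eq:clean}
H(\tilde w\mid Y_t)\le H(w^+\mid Y_s)+\frac{t}{t-s}H(w^+\mid\zeta).
\end{equation}
Let $f_x(y)=\mathbb P(w^+=x\mid Y_s=y)$ and $\tilde f_x(y)=\E f_x(y+\xi)$, where $\xi$ is Gaussian with variance $1/s-1/t$. Since $\sum_x\tilde f_x=1$, we have $H(\tilde w\mid Y_t)\le-\E\log\tilde f_{\tilde w}(Y_t)$. Let $P_\zeta$ be the law of $Y_s$ given $\zeta$, and $P_{\zeta,x}$ its law given $\zeta$ and $w^+=x$. Apply (d) with $\alpha=1-s/t$, and then the variational formula for KL:
$$\E[\log\tilde f_x(Y_t)\mid\zeta]\ge\frac1\alpha\log\int f_x^\alpha\,dP_\zeta\ge\int\log f_x\,dP_{\zeta,x}-\frac1\alpha\KL(P_{\zeta,x}\|P_\zeta).$$
Average over the law of $(\zeta,w^+)$. The divergence averages to $I(w^+;Y_s\mid\zeta)\le H(w^+\mid\zeta)$, which proves \eqref{eq:clean}.

Put $b=n_1+n_2+k_1\log k_1+k_2\log k_2$. By \eqref{eq:growth}, $b=o(d+h)$. Every hint satisfies $H(w\mid\zeta)\le b$, since it is determined by $\zeta$ and the two sets. Let $J=\lceil2/\eta^3\rceil$. Start at time $1$ with $S_1=S_2=\emptyset$. This hint contains only the cluster sizes, so its entropy is at most $2b$.

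Suppose that the current clean hint $w$, at time $s$, has $\E|\cB_1|>\eta k_1$. The case of columns is the same. For each $a'\in\cB_1$ choose a label $a=a(a')$ with $v_{aa'}>\eta^2v_a$. Add to $S_1$ the rows counted by $v_{aa'}$, and call the new hint $w^+$. Given $(w,\zeta')$, it is determined by the new set and the map $a'\mapsto a(a')$. Thus $H(w^+\mid w,Y_s,\zeta')\le b$. Since $\zeta$ and $\zeta'$ are independent given $(w,Y_s)$,
$$I(w^+;\zeta'\mid w,Y_s)\le I(w^+;\zeta'\mid\zeta,w,Y_s)\le H(w^+\mid\zeta)\le b.$$
Hence $H(w^+\mid Y_s)\le H(w\mid Y_s)+2b$. Replace $w^+$ by its clean version and move to time $s+\delta/J$. By \eqref{eq:clean}, the whole step increases the conditional entropy by $O(b)$.

Finally, consider the potential
$$\sum_{i=1,2}\frac1{k_i}\,\E\sum_a\frac{|S_i\cap z_i^{-1}(a)|}{|z_i^{-1}(a)|}\in[0,2],$$
where $a$ runs over nonempty clusters. Cleaning does not change it, and each step increases it by more than $\eta^3$. So the procedure stops within $J$ steps, at a pair $(t,w)$ with the stated properties.
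\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:rest}]
The set $A^c$ is the union of $S_1^c\times[n_2]$ and $S_1\times S_2^c$. Up to transposition, each has the form $U=S_1^c\times J$ with $J$ determined by $w$. Let $\hat\theta=\E[\theta\mid w,Y_t]$ and $m_U=\E\norm{\theta-\hat\theta}_U^2$. It suffices to find an estimator based on $(z,w,Y_\delta)$ whose error on $U$ is at most
\begin{equation}\label{eq:goal}
(1+2/L)\,m_U+(4L\sqrt\eta\,d+4Lk_1\log k_1)/\delta.
\end{equation}

Let $r_a=\sum_{a'}v_{aa'}$ be the number of rows of cluster $a$ outside $S_1$. If $r_a\le\eta v_a$, estimate each cell of this cluster by the average of $Y_\delta$ over the whole cell. The total error on $U$ is at most $\eta d/\delta$. Call the other clusters \emph{active}, and restrict $U$ to their rows from now on.

Let $\Pi$ be the projection of $\mathbb R^J$ onto the vectors that are constant on the true column clusters. For maps $\phi_1,\dots,\phi_L$ from the active clusters to $[k_1]$, let $V_\phi$ be the space of matrices on $U$ whose rows in cluster $a$ equal $\sum_ly_{l,\phi_l(a)}$. Here the $y_{l,a'}$ are arbitrary vectors in the range of $\Pi$. There are at most $k_1^{Lk_1}$ such spaces, and $\dim V_\phi\le k_2\sum_l|\mathrm{range}\,\phi_l|$. The family is determined by $(z,w)$, and $w$ is clean. We may therefore apply (c) to $Y_\delta$ conditionally on $(\zeta,w)$. To bound the minimum in (c), we evaluate it at a random $\phi$.

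We choose $\phi$ by correlated sampling, a weighted form of min-hashing \cite{broder}. Draw a replica $\zeta'$ and i.i.d.\ standard exponential variables $E_{a'}$, $a'\in[k_1]$. Let $\phi_1(a)$ minimize $E_{a'}/v_{aa'}$ over $a'$. Given $(\zeta,w,Y_t,\zeta')$, we have $\phi_1(a)=a'$ with probability $v_{aa'}/r_a$, and $T_a=r_a\min_{a'}E_{a'}/v_{aa'}$ is standard exponential. If $\phi_1(a)\notin\cB_1$, then $v_{a\phi_1(a)}\le\eta r_a$, and so $E_{\phi_1(a)}\le\eta T_a$. Thus each element of the range either lies in $\cB_1$, or has $E_{a'}\le\sqrt\eta$, or is the image of some $a$ with $T_a>\eta^{-1/2}$. It follows that
$$\E|\mathrm{range}\,\phi_1|\le(\eta+\sqrt\eta+e^{-1/\sqrt\eta})k_1\le3\sqrt\eta\,k_1.$$
Construct $\phi_2,\dots,\phi_L$ in the same way from conditionally independent replicas and new exponential variables. Then $\E\dim V_\phi\le3L\sqrt\eta\,d$.

The distance to $V_\phi$ is bounded by Maurey's sampling argument. Let $x_a\in\mathbb R^J$ be the true row of cluster $a$, so that $\Pi x_a=x_a$. Let $y^l_a$ be the image under $\Pi$ of the row with label $\phi_l(a)$ in the $l$th replica. The matrix with rows $L^{-1}\sum_ly_a^l$ lies in $V_\phi$. Given the first replica, $y^1_a$ is distributed as the projection of its $i$th row, with $i$ uniform on the $r_a$ rows in question. Consequently, given $(\zeta,w,Y_t)$, the vectors $y_a^1,\dots,y_a^L$ are i.i.d., and their mean $\bar y_a$ is the average of $\Pi\hat\theta_{iJ}$ over those rows. Jensen's inequality gives
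$$\E\sum_ar_a\norm{x_a-\bar y_a}^2\le m_U,\qquad\E\sum_ar_a\norm{x_a-y^1_a}^2\le\E\norm{\theta-\theta'}_U^2\le2m_U.$$
The bias--variance decomposition now gives $\E\,\mathrm{dist}^2(\theta,V_\phi)\le(1+2/L)m_U$. Together with (c), this proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:code}]
Fix a small $\delta$. Let $K=\lfloor k_1/2\rfloor$, $s=\lceil\delta/\iota\rceil$ and $L=\lfloor(1-\delta)\log K/(s\iota)\rfloor$. Then $L\asymp\log K$. Let $O$ be the data from $s$ entries with a common mean $x\sim\pi$, and put $e_s=\mmse(x\mid O)$. We have $I(x;O)\le s\iota$. The entries after the first carry information at most $(s-1)\iota\le\delta$. By Pinsker's inequality and the assumption on the diameter, $e_s\ge(1-O(\delta))e(\pi)$.

Draw codewords $x^1,\dots,x^K$ independently from $\pi^{\otimes L}$. Choose one uniformly, and observe data $O_j$ as above on each coordinate $j$. Let $\Lambda(x)=\prod_j\pi(x_j\mid O_j)/\pi(x_j)$. The Bayes risk is half the expected squared distance between the true codeword and a posterior draw. By symmetry let $x^1$ be the true one. Averaged over codebooks, the Bayes risk is
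$$\frac{K-1}2\,\E\frac{\Lambda(x^2)\norm{x^1-x^2}^2}{\sum_a\Lambda(x^a)}\ge\frac12\,\E\Big[\norm{x-x'}^2\,\frac{K-1}{K-2+\Lambda(x)+\Lambda(x')}\Big].$$
We used Jensen's inequality over $x^3,\dots,x^K$. On the right, $x$ and $x'$ are conditionally i.i.d.\ from the posterior under the prior $\pi^{\otimes L}$.

Each factor of $\Lambda(x)$ is at most $1/\alpha$, and its reciprocal has mean at most one. So its logarithm has bounded variance, and its logarithm has mean $I(x;O)\le s\iota$. Fix a coordinate $j$. By Chebyshev's inequality, the products of the other factors of $\Lambda(x)$ and of $\Lambda(x')$ are at most $K^{1-\delta/2}$ with probability $1-o(1)$. This event is independent of $(x_j,x_j')$, and $\E(x_j-x_j')^2=2e_s$. Hence some codebook has Bayes risk at least $(1-o(1))Le_s$.

Reserve $L$ column clusters of size $s$. This takes $o(k_2)$ clusters and at most $\log k_1/\iota=o(n_2)$ columns. Reserve row clusters in the same way for a second codebook with $\lfloor k_2/2\rfloor$ words. Each unreserved row carries an independent uniform codeword on the reserved columns. Each unreserved column does the same on the reserved rows. All other entries are zero. These matrices lie in $\Theta$. The rows contribute a Bayes risk of at least
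$$(1-o(1))\,n_1sLe_s\ge(1-O(\delta)-o(1))\,n_1\log k_1\cdot e(\pi)/\iota,$$
and the columns contribute the analogous amount. In the symmetric case, reserve $L$ clusters of $s$ nodes and give each other node a codeword. Every entry is then counted twice. Let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:quiet}]
The divergence equals $uKm/2-I(\mu,\pi;Y)$. Apply the chain rule over the clusters, revealing at each step one center and the positions of its members. When $K'$ clusters remain, the corresponding term is the information about one cluster in the same model with $K'$ in place of $K$. It suffices to show that this term is at least $um/2-o(m)$, uniformly over $K/\log K\le K'\le K$. For these $K'$ we eventually have $m\psi(u)\le2g\log K'$. Note also that $g+\log K=o(m)$.

A cluster is a pair $(\mu,T)$, where $T\in[K']^g$ lists one position in each group. Put $Y_T=g^{-1/2}\sum_iY_{iT(i)}$ and
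$$f(\mu,T,Y)=\exp\big(\sqrt g\,\langle\mu,Y_T\rangle-g\norm\mu^2/2\big).$$
For the true cluster, $\E\log f=um/2$. By the variational formula for mutual information, the term in question is at least $um/2-\E\log Z$. Here $Z$ is the average of $f$ over an independent cluster, that is,
$$Z=(K')^{-g}\sum_TL_T,\qquad L_T=(1+u)^{-m/2}\exp\Big(\frac{u\norm{Y_T}^2}{2(1+u)}\Big).$$
Since $Z$ is invariant under permutations within groups, we may take every $\pi_i$ to be the identity.

Fix a small $\eta>0$. Call a value \emph{heavy} in $T$ if $T$ takes it more than $\eta g$ times. The \emph{pattern} $\omega$ of $T$ is its restriction to the set $S$ of groups where it takes a heavy value. The number $P$ of patterns is at most $(K+1)^{1/\eta}(1+1/\eta)^g=e^{o(m)}$.

Consider a pattern with $|S|=\alpha g$, and let $x_\omega=g^{-1/2}\sum_{i\in S}Y_{iT(i)}$. This is a centered isotropic Gaussian vector with variance at most $\alpha(1+\alpha u)$. For each $T$ with this pattern, $Y_T-x_\omega$ involves only other centers and other noise variables. It is therefore independent of $x_\omega$. Its variance is at most $1-\alpha+u\eta$, because none of its values is heavy. Put $\Delta=1+\alpha u-u^2\eta$. A Gaussian integral gives
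$$\E[L_T\mid x_\omega]\le\Delta^{-m/2}\exp\big(u\norm{x_\omega}^2/(2\Delta)\big).$$
Let $Z_\omega$ be the part of $Z$ from pattern $\omega$. It has at most $(K')^{(1-\alpha)g}$ terms, so
$$\E[Z_\omega\mid x_\omega]\le W_\omega:=(K')^{-\alpha g}\Delta^{-m/2}\exp\big(u\norm{x_\omega}^2/(2\Delta)\big).$$
Since $Z\le(\max_\omega W_\omega)\sum_\omega Z_\omega/W_\omega$, Jensen's inequality gives $\E\log Z\le\log P+\E\max_\omega\log W_\omega$.

We have $\norm{x_\omega}^2\le\alpha(1+\alpha u)\chi_\omega$ for some $\chi_\omega\sim\chi^2_m$. Hence
$$\log W_\omega\le\frac m2\psi(\alpha u)-\alpha g\log K'+C_u\eta m+C_u(\chi_\omega-m)_+.$$
By convexity, $\psi(\alpha u)\le\alpha\psi(u)$, so the first two terms have a nonpositive sum. Moreover, $\E\max_\omega(\chi_\omega-m)_+\lesssim\sqrt{m\log P}+\log P=o(m)$. Thus $\E\log Z\le C_u\eta m+o(m)$. Since $\eta$ is arbitrary, the proof is complete.
\end{proof}

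\end{document}
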